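\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\SL}{\operatorname{SL}}
\def \x {\times}

\begin{document}

\title[Unknotted Lagrangian tori and Luttinger surgeries]{Unknotted Lagrangian tori and Luttinger surgeries on aspherical $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a loop theorem for Lagrangian tori in non-positively curved K\"ahler surfaces and in aspherical surface bundles: a torus that is not $\pi_1$-injective bounds an embedded solid torus. This classifies up to smooth isotopy all Lagrangian tori in compact ball quotients and in atoroidal surface bundles. We then show that no sequence of Luttinger surgeries changes the diffeomorphism type of any of these latter manifolds. In the opposite direction, we prove the conjecture of Ho and Li that every oriented torus bundle over a torus is obtained from the $4$-torus by Luttinger surgeries.
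\end{abstract}

\maketitle

\section{Introduction}

Surgery along Lagrangian tori, introduced by Luttinger \cite{Luttinger} and developed in \cite{ADK}, is one of the main sources of small symplectic $4$-manifolds. Many exotic rational surfaces arise by applying it to an aspherical model, such as a product of surfaces \cite{FPS}, and the symplectic Calabi-Yau pencils of Baykur are related to one another by fibered versions of it \cite{Baykur}. These constructions use tori that are visible in the model. To know what surgery can and cannot produce, one needs to control \emph{all} Lagrangian tori, in the model and in everything derived from it. Lagrangian tori can be smoothly knotted in infinitely many ways \cite{Vidussi, FS}. They are unknotted in $\R^4$, $\mathbb{CP}^2$ and the monotone $S^2 \x S^2$ by the work of Dimitroglou Rizell, Goodman and Ivrii \cite{DGI}, which relies on foliations by holomorphic spheres.

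The first goal of this article is an unknotting theorem for closed $4$-manifolds that contain no holomorphic spheres. We consider two classes of $(X,\omega)$:
\begin{itemize}
\item[(K)] $X$ is a closed K\"ahler surface of non-positive sectional curvature, and $\omega$ is deformation equivalent to the K\"ahler form;
\item[(B)] $X$ is a surface bundle whose fiber and base are closed oriented surfaces of positive genus, and the fibers are symplectic for $\omega$.
\end{itemize}
Call a torus $T \subset X$ \emph{compressible} if $\pi_1(T) \to \pi_1(X)$ is not injective.

\begin{thm}\label{main1}
Let $(X,\omega)$ be in {\rm (K)} or {\rm (B)}. Every compressible Lagrangian torus in $X$ bounds a smoothly embedded solid torus foliated by symplectic disks. Two such tori are smoothly isotopic if and only if their fundamental groups have conjugate images in $\pi_1(X)$.
\end{thm}

\noindent If $\pi_1(X)$ contains no $\Z^2$, every torus is compressible. So in a compact ball quotient, or in one of the atoroidal surface bundles of Kent and Leininger \cite{KL}, the smooth isotopy classes of Lagrangian tori correspond to the conjugacy classes of cyclic subgroups of $\pi_1(X)$. (Every class is realized in a neighborhood of a loop.)

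A surgery along a torus as in Theorem~\ref{main1} returns the same smooth manifold, but with a new symplectic form, which has Lagrangian tori of its own. Our second theorem controls these as well.

\begin{thm}\label{main2}
Let $(X,\omega)$ be a negatively curved K\"ahler surface, or a bundle in {\rm (B)} with fiber and base of genus at least $2$ and no $\Z^2$ in $\pi_1(X)$. Any symplectic manifold obtained from it by a finite sequence of Luttinger surgeries is diffeomorphic to $X$, and satisfies the conclusions of Theorem~\ref{main1}. In the K\"ahler case, the form may also be deformed between the surgeries.
\end{thm}

\noindent Thus Luttinger surgeries on a ball quotient give neither an exotic copy of it nor a simply connected manifold on the Bogomolov-Miyaoka-Yau line. Akhmedov and Yeung \cite{AY} showed that surgeries on a fixed disjoint collection of tori in the Cartwright-Steger surface cannot lower $b_1$, and pointed out that their argument does not cover later surgeries along new tori. Theorem~\ref{main2} also bears on Auroux's question whether $(c_1^2, c_2, c_1 \cdot [\omega], [\omega]^2)$ determines an integral symplectic $4$-manifold up to Luttinger surgeries \cite{Auroux}. Counterexamples were given by Iida \cite{Iida} and by Dai, Hao and Ning \cite{DHN}. We find that the answer is negative even among surface bundles of signature zero with a fixed fiber and base (Remark~\ref{auroux}).

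In the last part of the article we turn to symplectic Calabi-Yau surfaces, where the situation is reversed. All known examples with $b_1>0$ are torus bundles over tori, or are finitely covered by them. Ho and Li conjectured that every such bundle can be reached from the $4$-torus \cite[Conjecture~4.9]{HoLi}. Baykur proposed a version that also allows surgeries along Klein bottles \cite{Baykur}. We show that tori suffice.

\begin{thm}\label{main3}
Every oriented torus bundle over a torus has a symplectic form obtained from $(T^4, \omega_{\rm std})$ by Luttinger surgeries along tori.
\end{thm}

For Theorem~\ref{main1} we find holomorphic planes in the complement of the torus by passing to a cyclic cover. Their images in $X$ need not be embedded. The main step is to show that the planes of least energy are embedded and pairwise disjoint: an intersection could be smoothed to give a curve that moves too freely for a manifold with infinite fundamental group. The smoothing is in the spirit of McDuff's work on immersed spheres \cite{McDuff92}. A similar least area was used by Hind and Kerman \cite{HK}, and the passage from disjoint planes to a solid torus is as in \cite{DGI}. The proof of Theorem~\ref{main3} is elementary and independent of the rest.

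Our conclusions in Theorems~\ref{main1} and~\ref{main2} concern smooth isotopy and diffeomorphism only. We do not classify incompressible tori, and we do not settle whether every symplectic Calabi-Yau surface with $b_1>0$ is a torus bundle.

\section{Preliminaries}

Here we fix our conventions and state the facts on holomorphic curves that we use.

\subsection{Luttinger surgery}\label{Sec:surgery}

A Lagrangian torus $T=\R^2/\Z^2$ has a \emph{Weinstein chart} $U=T \x \{|y|<r\}$, in which $\omega = dy_1 \wedge dx_1 + dy_2 \wedge dx_2$. Let $v \in \Z^2=H_1(T)$. Choose a sector in the $y$-plane, and a function $\chi$ of the angle that equals $0$ near one edge of the sector and $1$ near the other. The gradient of $\chi \langle y,v\rangle$ extends by zero to a smooth map $\sigma\colon \R^2 \setminus 0 \to \R^2/\Z^2$. Then
\[ \varphi(x,y)=(x+\sigma(y),\,y) \]
is a symplectomorphism of $U \setminus T$, and the \emph{Luttinger surgery} is
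\[ X(T,v)=(X \setminus T) \cup_\varphi U. \]
Up to symplectomorphism it does not depend on the chart \cite{ADK}. Nor does it depend on the sector or on $\chi$: two choices differ by the shear along the gradient of a single-valued function, which can be cut off near $y=0$. For the same reason it agrees with the surgery of \cite{ADK}.

\subsection{Cyclic covers and their modifications}

Until Section~\ref{Sec:bundles}, $(X,\omega)$ is a closed aspherical symplectic $4$-manifold. So $\Gamma=\pi_1(X)$ is infinite and torsion-free. For a cyclic subgroup $C \le \Gamma$, possibly trivial, let $X_C$ be the corresponding cover. A \emph{modification} of $X_C$ is this same manifold with a symplectic form that equals the lift of $\omega$ outside a compact set.

Let $M$ be either $X$ or a modification of some $X_C$. Let $L \subset M$ be a Lagrangian torus with a fixed Weinstein chart, and put $W=M \setminus L$. A compatible almost complex structure $J$ on $W$ is \emph{adapted} if
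\[ J \partial_{x_i} = -|y|\, \partial_{y_i} \quad \text{for } 0<|y| \le \epsilon \]
for some $\epsilon>0$. If $M$ is open, we also require that outside a compact subset of $M$ it is the lift of a compatible structure on $X$. In a family of adapted structures, this lift is held fixed.

\subsection{Punctured holomorphic curves}\label{Sec:curves}

For adapted $J$, the manifold $W$ has a negative cylindrical end over $T^3$. Its closed Reeb \emph{orbits} are the oriented closed geodesics of the flat torus $L$, and there is one circle of orbits for each nonzero class in $H_1(L)$. Two orbits are \emph{geometrically distinct} if they do not cover the same primitive orbit.

By a \emph{curve} we mean a connected finite energy $J$-holomorphic curve $u$ in $W$ of genus zero, with $p \geq 1$ punctures, all of whose asymptotic orbits are contractible in $M$. Since $\pi_1(M)$ is torsion-free, the simple curve underlying a curve is again a curve. Let $\ell(u)$ be the total length of the orbits, and $c(u)$ the first Chern number relative to the frame $\partial_{x_1}, \partial_{x_2}$. The index of $u$ is $p-2+2c(u)$ \cite{DGI}. We call $u$ \emph{positive} if $c(u) \geq 1$.

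Let $J_t$, $t \in B$, be a family of adapted structures, with $B$ a point or $[0,1]$.

\smallskip
\noindent\textbf{(C1) Compactness} \cite{BEHWZ, CM}. Curves of bounded area stay in a compact subset of $M$ by monotonicity, and $\epsilon\, \ell(u) \le \area(u)$. A sequence of them has a subsequence converging to a genus zero building, with top level in $W$ and lower levels in $\R \x T^3$. In particular only finitely many values of $(\area, \ell, c)$ occur below any area bound. As $M$ is aspherical, the nonconstant top components are curves in our sense.

A nonconstant lower component has a positive puncture. Its positive and negative ends have the same total class in $H_1(L)$, so it is not a plane. Its positive ends are in total at least as long as its negative ends, with equality only for branched covers of trivial cylinders.

\smallskip
\noindent\textbf{(C2) Transversality} \cite{Bourgeois, OZ}. For a generic family, the pairs $(t,u)$ with $u$ simple form manifolds of dimension $\dim B+p-2+2c(u)$. The non-immersed curves are covered by countably many manifolds of codimension at least two. Genericity can be achieved by a small perturbation in any shell $\epsilon' \le |y| \le 2\epsilon'$ with $\epsilon'$ small, since every curve crosses it. Generic paths are taken to have generic endpoints, and any two generic structures that agree at infinity are joined by one.

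\smallskip
\noindent\textbf{(C3) Automatic transversality} \cite{Wendl, DGI}. Let $u$ be immersed with $c(u)=m \geq 1$. An element $\eta \ne 0$ of the kernel of its normal Cauchy-Riemann operator has isolated positive zeros. At each puncture it has a limit in $\R$, the velocity of the asymptotic orbit. The number of zeros is exactly $m+p-2$ if no limit vanishes, and at most $m+p-2-j$ if $j$ limits vanish.

Hence $\eta$ cannot vanish at all the punctures and at $m-1$ further points. Comparing with the index, $u$ is regular, and near $u$ the map
\begin{equation}\label{ev}
{\rm ev} \colon (t,u,z_1, \ldots, z_{m-1}) \longmapsto \big(t,\ \text{orbits of } u,\ u(z_1), \ldots, u(z_{m-1})\big)
\end{equation}
is a local diffeomorphism to $B \x (S^1)^p \x W^{m-1}$ when the $z_i$ are distinct. In particular, immersed positive curves survive small changes of $J$.

\smallskip
To \emph{stretch the neck} along a Lagrangian torus, we use the smooth structures
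\begin{equation}\label{stretch}
J_n \partial_{x_i} = -\tfrac1n f(n|y|)\, \partial_{y_i}
\end{equation}
on $|y| \le \epsilon$, where $f>0$ is constant near $0$ and $f(r)=r$ for $r \geq \epsilon$. Compactness holds as before, now with additional components in the cotangent bundle of the torus. None of these is a plane or a nonconstant closed curve.

\section{Solid tori via holomorphic planes}\label{Sec:planes}

Here we show that a single positive curve forces a Lagrangian torus to be unknotted.

\begin{definition*}
The torus $L \subset M$, with its chart, is \emph{bounding} if there is a simple immersed positive curve for some adapted $J$.
\end{definition*}

\noindent Only the germ of $J$ along the curve and along $L$ matters here. So the notion is invariant under symplectomorphisms, and we may prescribe $J$ at infinity freely.

\subsection{Curves of least energy}

Define the \emph{energy} of a curve to be
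\[ E(u)=(\area(u),\, -\ell(u)) \in \R^2, \]
where $\R^2$ is ordered lexicographically. Every curve has $E(u)>0$, and a $d$-fold cover has $d$ times the energy.

\begin{lemma}\label{degenerate}
Suppose curves with fixed values of $E$ and $c$ converge to a building whose asymptotic orbits $o_1, \ldots, o_p$ are geometrically distinct, and that any marked points converge to distinct points of $W$. Let the nonconstant top components be $d_i$-fold covers of simple curves $v_i$. Then the areas $d_i \area(v_i)$ add up to the area of the curves, and
\[ \sum d_i\, c(v_i)=c, \qquad \sum d_i\, E(v_i) \le E . \]
If the last relation is an equality, the ends of each $v_i$ are geometrically distinct, and each agrees geometrically with some $o_j$. If there is just one $v_i$ and $d_i=1$, the building is this curve.
\end{lemma}

\begin{proof}
The lower levels contribute nothing to the area or to $c$, and the total length can only drop on the way down. This gives the displayed relations.

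In the case of equality, the lower levels consist of branched covers of trivial cylinders. Each connected piece of their union lies over one primitive orbit, so there is exactly one piece for each $o_j$, with one bottom puncture. As the genus is zero, a piece is attached at most once to any top component. This proves the second claim.

If there is only one top component, each piece has one top puncture. Its class is the sum of the classes at the bottom of the piece, and its length is at least the sum of their lengths. The triangle inequality forces equality. So each piece is a chain of unbranched trivial cylinders, and by stability there are no lower levels.
\end{proof}

Fix a generic family $J_t$, $t \in B$, that has a positive curve. By (C1), the energies of all its positive curves have a minimum $E_0$. A positive curve with energy $E_0$ is called \emph{minimal}; it is necessarily simple.

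\begin{prop}\label{least}
{\rm (a)} A simple curve with $c(u)=m \geq 2$ has $E(u)>mE_0$. In particular, minimal curves have $c=1$.

{\rm (b)} There is a minimal $J_t$-curve for every $t \in B$.
\end{prop}

\begin{proof}
(a) Suppose not, and let $u$ be a counterexample of least energy. Every simple curve $v$ of smaller area then satisfies
\begin{equation}\label{ratio}
E(v) \geq c(v)E_0, \quad \text{with equality only if } c(v)=1 .
\end{equation}
Let $\M$ be the space of simple curves with the same $E$, $c$ and circles of orbits as $u$, and with $m-1$ marked points. Immersed curves are dense in $\M$, so the image of the map (\ref{ev}) has interior. We can therefore choose a tuple $\mathbf{o}$ of geometrically distinct orbits that is realized by an immersed curve in $\M$. By Sard's theorem we can also make each of its subtuples a regular value of all the countably many asymptotic evaluation maps on the manifolds in (C2).

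Let $\M(\mathbf{o}) \subset \M$ consist of the curves asymptotic to $\mathbf{o}$. Let $Q$ be the product of $B$ with the space of $m-1$ distinct points $q_i \in W$. Let $Z \subset Q$ be the set where either
\begin{itemize}
\item some non-immersed $J_t$-curve in $\M(\mathbf{o})$ passes through the $q_i$, or
\item $q_1$ lies on a simple $J_t$-curve with $c=1$ whose ends are geometrically distinct and agree geometrically with members of $\mathbf{o}$.
\end{itemize}
The curves of the second kind form manifolds of dimension $\dim B$. So $Z$ is covered by countably many manifolds of codimension at least two in $Q$. It follows that $Q \setminus Z$ is path connected and carries $\pi_1(Q)$.

We claim that ${\rm ev}\colon \M(\mathbf{o}) \to Q$ is proper over $Q \setminus Z$. Take a limit building over a point of $Q \setminus Z$. If it is not a point of $\M(\mathbf{o})$, then by Lemma~\ref{degenerate} every $v_i$ has smaller area than $u$. By (\ref{ratio}),
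\[ mE_0 \geq E(u) \geq \sum d_i E(v_i) \geq \sum d_i\, c(v_i) E_0 = mE_0 . \]
So equality holds throughout, and every $c(v_i)=1$. By Lemma~\ref{degenerate} again, the $v_i$ that contains $q_1$ is of the second kind above. This is a contradiction.

By (C3), ${\rm ev}$ is also a local diffeomorphism over $Q \setminus Z$. So its fibers there are finite, and paths in $Q \setminus Z$ can be lifted. Some fiber is nonempty, since the image has interior.

If $M$ is open, we move $q_1$ arbitrarily far from $L$ and contradict (C1). Suppose $M=X$. Every curve lifts to the universal cover $\widetilde{X}$, because its orbits are contractible. Fix a lift of the first orbit of $\mathbf{o}$. Each curve in $\M(\mathbf{o})$ has a unique lift asymptotic to it at the first puncture. So $q_1$ lifts to a continuous map $\widetilde{q}_1 \colon \M(\mathbf{o}) \to \widetilde{X}$. Given $g \in \Gamma$, take a loop in $Q \setminus Z$ along which $q_1$ traces out $g$. Its lift to $\M(\mathbf{o})$ ends in the fiber where it started, with $\widetilde{q}_1$ moved by $g$. Since this fiber is finite and $\Gamma$ is infinite, we have a contradiction.

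(b) Run the same argument for a minimal curve, with no marked points and $Q=B$. A limit building that is not a simple curve would contain a positive $v_i$ of smaller area, so none occurs. The non-immersed curves have codimension two, so none is asymptotic to $\mathbf{o}$. Thus $\M(\mathbf{o}) \to B$ is a nonempty finite covering.
\end{proof}

Suppose that $L$ is bounding, with a curve $u_0$ as in the definition. By (C3) and Proposition~\ref{least}(b), \emph{every} generic adapted $J$ has a positive curve of area at most $\area(u_0)$. Moreover, $E_0$ is the same for any two generic $J$ that agree at infinity.

\subsection{Minimal curves are disjoint planes}

\begin{prop}\label{disjoint}
Let $L$ be bounding and $J$ generic. The minimal curves are embedded, pairwise disjoint planes. They form a compact $1$-manifold, each component of which covers a circle of orbits.
\end{prop}

\begin{proof}
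We first show that two different immersed minimal curves $u$ and $v$ are disjoint. Suppose they meet at a point. After a small perturbation of the curves and of $J$ near this point, all the branches there meet in positive transverse double points \cite{McDuff94}. At least one of these is an intersection of $u$ with $v$. Make $J$ and the two branches linear near it, and replace $\{zw=0\}$ by $\{zw=\delta\}$.

The result is a simple immersed symplectic surface of genus zero with the ends of $u$ and $v$. It is holomorphic for an adapted $J'$ that equals $J$ outside a compact subset of $W$. It has $c=2$ and energy $2E_0$, and by (C3) it survives when we make $J'$ generic. Since $J'$ has the same least energy as $J$, this contradicts Proposition~\ref{least}(a).

Next, let $u$ be a minimal curve with $p$ punctures. We may assume it is immersed. By (C3), it has a normal deformation $\eta$ with nonzero limits at all the punctures, and $\eta$ has $p-1$ zeros. If $p \geq 2$, the nearby minimal curves in the direction of $\eta$ intersect $u$ near a zero of $\eta$. So $p=1$.

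The minimal curves therefore have index one, and by (C2) all of them are immersed. If one had a multiple point, it would meet its neighbors by positivity of intersections. So all are embedded. Their space is compact by Lemma~\ref{degenerate} and minimality. By (C3), it maps to the circles of orbits by a local diffeomorphism.
\end{proof}

\subsection{The solid torus and the surgery}\label{Sec:solid}

Now let $M=X$, and let $T \subset X$ be a bounding torus. Let $\mathcal{S}$ be a circle of minimal planes, with orbits in the class $w$. Their normal deformations have no zeros, so they form a proper injective immersion $\mathcal{S} \x \C \to X \setminus T$.

The planes converge exponentially to trivial cylinders, together with their derivatives along $\mathcal{S}$; see \cite{Bourgeois} and \cite[Section~5]{DGI}. So far down the end, the immersion is $C^1$-close in the cylindrical metric to a finite covering of the hypersurface $\{y \in \R_{>0}\, w\}$. It is thus a connected embedded multivalued graph over this two-sided hypersurface. Such a graph has only one sheet, since its sheets are ordered. Hence $w$ is primitive, and $\mathcal{S}$ maps diffeomorphically to the circle of orbits.

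Cut off the exponentially small error far down the end. The family stays embedded, the planes stay symplectic, and they now end in trivial cylinders. We have proved:

\begin{prop}\label{solid}
A bounding torus $T \subset X$ is the boundary of a smoothly embedded solid torus $V$ foliated by symplectic disks.
\end{prop}

Choose a basis of $\Z^2$ whose first vector is $w$. In the resulting coordinates, put $\rho=y_1$ and $s=y_2-\kappa y_1$, with the constant $\kappa$ chosen so that $V=\{s=0,\ \rho \geq 0\}$ near $T$. Then
\[ \omega = d\rho \wedge (dx_1+\kappa\, dx_2) + ds \wedge dx_2 . \]
The disks are the fibers of a map $\theta \colon V \to \R/\Z$ that equals $x_2$ near $T$.

Enlarge $V$ by a collar on which $\rho \le 0$ to get $V^+$. Take a neighborhood
\[ N=V^+ \x [-\delta, \delta] \cong S^1 \x B^3, \]
with $s$ as the second coordinate, that agrees with the chart over a collar of $\partial V^+$ containing $T$. For small $\delta$, the disks on which $\theta$ and $s$ are constant are symplectic.

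The translations in $x$ extend to an action of $\R^2/\Z^2$ on $V \cong S^1 \x D^2$, under which $\theta$ shifts by the second coordinate. Pick an invariant function $\hat\rho \colon V \to [0, \delta/2]$ that equals $\rho$ near $T$, is positive off $T$, and is constant outside the collar. Define the surgery of Section~\ref{Sec:surgery} using the sector $|s| \le \rho$, and set
\[ \Phi(z,s)=\big(\sigma(\hat\rho(z),s) \cdot z,\ s\big), \qquad z \in V \setminus T . \]
This extends by the identity to a diffeomorphism of $X \setminus T$. It is the identity outside $N$ and near $\partial N$, and it equals $\varphi$ near $T$. So $\Phi$ and the identity of the chart combine to a diffeomorphism $X \to X(T,v)$. In other words,
\begin{equation}\label{newform}
X(T,v) \cong (X, \omega'), \qquad \omega'=\Phi^*\omega \text{ on } X \setminus T, \qquad \omega'=\omega \text{ near } T .
\end{equation}

\begin{lemma}\label{unroll}
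The lifts of $\omega$ and $\omega'$ to the universal cover $\widetilde{N}$ of $N$ are related by a diffeomorphism that is the identity near $\partial \widetilde{N}$.
\end{lemma}

\begin{proof}
Define vector fields on $N$ by $\iota_R\, \omega=-ds=\iota_{R'}\, \omega'$. Over the collar, $R=\partial_{x_2}-\kappa\, \partial_{x_1}$. So $R$ is tangent to $\partial N$, and $d\theta(R)>0$ everywhere because the disks are symplectic.

Since $\Phi$ preserves $s$, we have $R'=\Phi^*R$ off $T$. Over the collar, $\Phi$ is a translation in $x$ that depends only on $(\rho,s)$, so $R'=R$ there. Elsewhere $\Phi$ shifts $\theta$ by a function of $s$. Hence $d\theta(R')>0$ as well.

The two flows thus give two identifications of $\widetilde{N}$ with $\R_\tau \x S$, where $S=\{\theta=0\} \cong D^2 \x [-\delta,\delta]$. They agree near the boundary. In them, the forms are $ds \wedge d\tau+\omega|_S$ and $ds \wedge d\tau+\omega'|_S$.

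The restrictions to $S$ are positive on each disk $\{s={\rm const}\}$, so the segment between the two forms is symplectic. They agree near $\partial S$ and $H^2(S,\partial S)=0$, so they differ by $d\beta$ with $\beta$ supported in the interior of $S$. The Moser vector field is independent of $\tau$, and therefore complete.
\end{proof}

\section{Unknotted tori and rigid $4$-manifolds via cyclic covers}

It remains to find positive curves. We do this through a property of the cyclic covers that is inherited by the surgered manifolds.

\begin{definition*}
$(X,\omega)$ has \emph{Property D} if, for every cyclic $C \le \Gamma$, every Lagrangian torus in every modification of $X_C$ is bounding, for every Weinstein chart.
\end{definition*}

\subsection{Manifolds with Property D}

\begin{lemma}\label{product}
Suppose that every compact subset of every $X_C$ lies in an open set symplectomorphic to a product $P \x D$, where $P$ is a disk or an annulus and $D$ is a disk, both of finite area. Then $X$ has Property D.
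\end{lemma}

\begin{proof}
Let $P \x D$ contain the torus $L$ and the support of the modification. Close up $P$ to a sphere or a torus $\Sigma$ by adding a point or a circle, and close up $D$ to $S^2$. This gives a closed symplectic manifold $Y$. Take $J$ to be a product near the added set. Then $H=\Sigma \x \{\infty\}$ is holomorphic, and so are the spheres $F_z=\{z\} \x S^2$ for $z \in \Sigma \setminus P$.

As $F_z$ is an embedded symplectic sphere of square zero, every point of $Y$ lies on a stable holomorphic sphere in its class, for every compatible structure \cite{McDuff90}. Take the point on $L$, and stretch the neck along $L$ toward a generic adapted $J$. The limit has a nonconstant component in $T^*L$, with at least two punctures. Following these outward in the tree of components, we reach two planes in $Y \setminus L$.

The limit has intersection number $0$ with $F_z$ and $1$ with $H$. By positivity of intersections, both planes miss every $F_z$, no component covers $H$, and one of the planes misses $H$. This plane lies in $P \x D$. The underlying simple plane has index $2c-1 \geq 0$, so it is positive. By (C2) there is an immersed one nearby.
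\end{proof}

\begin{prop}\label{examples}
The manifolds in {\rm (K)} and {\rm (B)} have Property D. If $X$ admits a metric of non-positive curvature, Property D is preserved by deformations of $\omega$.
\end{prop}

\begin{proof}
\emph{Deformations.} For a metric of non-positive curvature, $X_C$ is identified by the exponential map with the normal bundle of a \emph{core}, which is a point or a closed geodesic. Let $r$ be the distance to the core. By convexity of the distance, the radial homotopy to the core consists of $1$-Lipschitz maps. Integrating along it, every bounded closed $2$-form has a primitive of norm $O(r)$, as in \cite{CX}.

So for a path $\omega_t$ on $X$, the Moser vector field on $X_C$ grows at most linearly, and is complete. The lifts of $\omega_0$ and $\omega_1$ are thus symplectomorphic, and so are their modifications.

\emph{Class} (K). We may now assume that $\omega$ is the K\"ahler form, and we adapt McDuff's argument for the universal cover \cite{McDuff88}. Let $f=r^2/2$. Let $e$ be the unit tangent vector of the core, transported along normal geodesics; put $e=0$ if the core is a point. Given a tangent vector $\xi$, let $Y$ be the Jacobi field along the normal geodesic with $Y(1)=\xi$ that comes from a variation through normal geodesics. Then $Y(0)$ is tangent to the core, and the second variation formula gives
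\[ \operatorname{Hess} f(\xi,\xi) \geq \int_0^1 |Y'|^2 \geq |\xi|^2-\langle \xi,e\rangle^2 . \]
Adding the same inequality for $J\xi$, we get $dd^c f(\xi,J\xi) \geq |\xi|^2$.

So the forms on the segment from $\omega$ to $dd^cf$ are all bounded below by $\omega$. The difference of the endpoints has a primitive of norm $O(r)$. By Moser's argument, $(X_C,\omega) \cong (X_C, dd^cf)$.

The Liouville field of $d^cf$ is a gradient of $f$ and has norm at most $r$. It is therefore complete, and its backward flow takes any compact set into any neighborhood of the core. The core has a neighborhood $P \x D$, and the flow only rescales the form. Lemma~\ref{product} applies.

\emph{Class} (B). The cover $X_C$ is a bundle over a plane with fiber a plane or an annulus, or a bundle over an annulus with fiber a plane. All ends of the base and the fiber have infinite area, and symplectic parallel transport is complete. Choose area preserving coordinates $(s,t)$ on the base, with $s \in \R$ and $t$ in $\R$ or $\R/\Z$.

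Parallel transport along the $s$-lines identifies $X_C$ with $\R \x Y$, where $Y$ is the preimage of $\{s=0\}$. In this trivialization $\iota_{\partial_s}\omega=k\,dt$, where $|k|$ is bounded away from zero since $X$ is compact. So $\omega=\omega|_Y+dh \wedge dt$ with $h=\int_0^s k$, and $h$ can replace $s$ as a coordinate ranging over all of $\R$.

If $t \in \R$, parallel transport in $t$ makes $\omega|_Y$ the area form of the fiber. If $t \in \R/\Z$, the monodromy is an area preserving map of $\R^2$, and hence is Hamiltonian. Then $\omega|_Y$ is the area form plus $dh_0 \wedge dt$ in a suitable trivialization, and we absorb $h_0$ into $h$. In all cases $X_C$ is symplectomorphic to $\R^4$ or $T^*S^1 \x \R^2$, and Lemma~\ref{product} applies.
\end{proof}

\subsection{From the cover to the closed manifold}

\begin{prop}\label{descend}
If $X$ has Property D, every compressible Lagrangian torus $T \subset X$ is bounding.
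\end{prop}

\begin{proof}
The image $C$ of $\pi_1(T)$ is cyclic, since $\Gamma$ is torsion-free. So $T$ lifts to a torus $L \subset X_C$, which is bounding. Let $J$ be a generic adapted structure on $X \setminus T$. Lift it to $X_C$, and replace it by (\ref{stretch}) near all the components of the preimage of $T$ other than $L$. These components are tori or cylinders. After perturbations near $L$ that tend to zero, we get generic adapted structures $J_n$ on $X_C \setminus L$. By Section~\ref{Sec:planes}, there are $J_n$-planes $u_n$ of uniformly bounded area.

We claim that the $u_n$ stay in a fixed compact set. Let $\mathcal{U}$ be the preimage of the neighborhood $\{|y|<\epsilon\}$ of $T$. By monotonicity, the part of $u_n$ outside $\mathcal{U}$ is covered by a bounded number of unit balls. Since $u_n$ is connected, it suffices to show that each of its points is within a bounded distance of this part. This is clear for points in the bounded components of $\mathcal{U}$.

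In a component around a cylinder, use orthonormal coordinates with $x_1$ along the closed direction and $x_2 \in \R$. The fibers of the projection to $(x_2,y_2)$ are $J_n$-holomorphic. By positivity of intersections, this projection is an open map on $u_n$, unless $u_n$ is locally contained in a fiber. Suppose $u_n$ enters a slab $\{|x_2-x_0|<1\}$ but has no point with $|y|=\epsilon$ in its closure. The part of $u_n$ in the slab then projects properly to $(x_0-1,x_0+1) \x \R$. No component of it lies in a fiber, as such a component would be a closed curve in an exact manifold. So the projection is open and proper, hence onto. This is absurd, since $|y_2|<\epsilon$. The claim follows.

Only a compact part of each stretched neighborhood is met, and that part embeds in the cotangent bundle of a torus. So compactness applies to the $u_n$. The leaves of the limit tree are planes in the complement of the preimage of $T$, and they are holomorphic for the lift of $J$. Project one of them to $X \setminus T$. The underlying simple plane is positive because $J$ is generic, and there is an immersed one nearby.
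\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The solid torus is given by Propositions~\ref{examples}, \ref{descend} and~\ref{solid}. The image of $\pi_1(T)$ is generated by its core circle. If two such images are conjugate, the cores are freely homotopic for suitable orientations, and so are isotopic in the $4$-manifold. A solid torus is determined up to isotopy by its core and an oriented $2$-plane subbundle of the rank $3$ normal bundle. All such subbundles are homotopic, since $\pi_1(S^2)=1$. So the two tori are isotopic. The converse is clear.
\end{proof}

\subsection{Iterating the surgeries}

The \emph{commensurator} of $\langle g\rangle \le \Gamma$ consists of the elements that conjugate some nontrivial power of $g$ into $\langle g\rangle$. We will assume:
\begin{equation}\label{atoroidal}
\text{the commensurator of every nontrivial cyclic subgroup of $\Gamma$ is cyclic.}
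\end{equation}
Then $\Gamma$ contains no $\Z^2$, so every torus in $X$ is compressible.

\begin{prop}\label{inherit}
If $(X,\omega)$ has Property D and satisfies {\rm (\ref{atoroidal})}, then every Luttinger surgery on it is diffeomorphic to $X$ and has Property D.
\end{prop}

\begin{proof}
By Proposition~\ref{descend}, the surgery torus $T$ is bounding. So the result is $(X,\omega')$ as in (\ref{newform}), with $\omega'=\omega$ outside $N$. Fix $C$, and let $M'$ be a modification of $(X_C,\omega')$ that contains a Lagrangian torus $L$.

\smallskip
\emph{Case 1: the core of $N$ is a nontrivial element $g \in \Gamma$.} A component of the preimage of $N$ in $X_C$ is either compact or a copy of $\widetilde{N}$. The compact ones correspond to the double cosets $C h \langle g\rangle$ for which $h\langle g\rangle h^{-1}$ meets $C$ nontrivially. If there are any such $h$, they form one coset of the commensurator of $C$, in which $C$ has finite index by (\ref{atoroidal}). So there are only finitely many compact components.

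Apply Lemma~\ref{unroll} in all the other components. This makes $M'$ symplectomorphic to a modification of $(X_C, \omega)$. Hence $L$ is bounding.

\smallskip
\emph{Case 2: the core of $N$ is null-homotopic.} Now the preimage of $N$ consists of infinitely many copies of $N$. Let $\mathcal{N}$ be the union of those copies that miss the chart of $L$ and the support of the modification. This is all but finitely many of them. Let $\mathcal{T} \subset \mathcal{N}$ be the union of the lifts of $T$ in $\mathcal{N}$.

Replace $\omega'$ by $\omega$ on $\mathcal{N}$. The result is a modification $M$ of $(X_C,\omega)$, so $L$ is bounding in $M$. The lifts of $\Phi$ give a symplectomorphism $M' \setminus \mathcal{T} \to M \setminus \mathcal{T}$ that is the identity near $L$. It therefore suffices to find a simple immersed positive plane in $M \setminus L$ that avoids $\mathcal{T}$. We use an index count of the kind found in \cite{Welschinger, DGI}.

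Stretch the neck along $\mathcal{T}$, through generic adapted structures $J_n$ on $M \setminus L$, toward a structure $J$ on $M \setminus (L \cup \mathcal{T})$. The minimal $J_n$-planes have bounded area, so they stay in a fixed compact set as in Proposition~\ref{descend}. We may assume that $J$ is generic for the curves in this set, with punctures on $L \cup \mathcal{T}$.

After passing to a subsequence, a circle of minimal $J_n$-planes covers the same circle of orbits for every $n$. The simple $J$-cylinders with $c=0$ have index zero, so there are only countably many of them. Choose an orbit $o$ in our circle that is geometrically distinct from all their ends. Take minimal $J_n$-planes asymptotic to $o$, and pass to a limit building. It has no nodes, since $M$ is aspherical. So it is a tree of components, rooted at $o$, with total $c=1$.

Let $v$ be a component in $M \setminus (L \cup \mathcal{T})$, with $p$ punctures. Then
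\[ 2c(v) \geq 2-p . \]
For simple $v$ this says that the index is non-negative, and for multiple covers it follows from the Riemann-Hurwitz formula. Let $c^+(v)$ be the sum of $c$ over $v$ and all the components beyond it in the tree. Each of the $p-1$ punctures that point away from the root leads to a further component in $M \setminus (L \cup \mathcal{T})$, since the other levels contain no planes. By induction from the leaves, $c^+ \geq 1$ for every such component, and more precisely
\[ c^+(v) \geq \tfrac12(2-p)+(p-1)=\tfrac{p}{2} . \]

As the total is $1$, the piece of the lower levels that contains the root is attached to only one such component $v$, and $v$ has $p \le 2$. That piece is then a trivial cylinder, so $v$ is asymptotic to $o$.

If $p=2$, then $c(v)=0$. A cover of a plane has $c \geq 1$, so $v$ covers a simple cylinder with $c=0$. This contradicts the choice of $o$. Hence $v$ is a plane with $c=1$. It is simple, it is immersed by (C2), and it avoids $\mathcal{T}$.
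\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We first check (\ref{atoroidal}). In negative curvature, the commensurator of $\langle g\rangle$ preserves the axis of $g$ and acts freely and properly on it, so it is cyclic.

For a bundle with fiber $F$, let $H$ be the commensurator. Suppose $g \notin \pi_1(F)$. Then the image of $H$ in the base group is cyclic. Any $h \in H \cap \pi_1(F)$ satisfies $hg^mh^{-1}=g^n$ for some $m \neq 0$, and projecting to the base gives $m=n$. Since $\Gamma$ contains no $\Z^2$, we get $h=1$. So $H$ is cyclic.

Suppose instead that $g \in \pi_1(F)$. Every $h \in H$ normalizes the maximal cyclic subgroup of $\pi_1(F)$ that contains $g$, so $h^2$ commutes with $g$. Since $\Gamma$ contains no $\Z^2$, a nontrivial power of $h$ lies in $\langle g\rangle$, and so $h \in \pi_1(F)$. Again $H$ is cyclic.

By Propositions~\ref{examples} and~\ref{inherit} and induction, every manifold in the sequence is diffeomorphic to $X$ and has Property D. The proof of Theorem~\ref{main1} used nothing else.
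\end{proof}

\begin{remark}\label{auroux}
There are atoroidal surface bundles of signature zero \cite{KL, LMR}. Take one with fiber genus $g$ and base genus $h$. Let $K_v$ be its vertical canonical class, so that $K_v^2=0$, and let $F$ be the class of a fiber. For large $n$, Thurston's construction gives an integral symplectic form in the class $K_v+nF$ with symplectic fibers. Its numbers $c_1^2$, $c_2$, $c_1 \cdot [\omega]$ and $[\omega]^2$ equal those of $\Sigma_g \x \Sigma_h$ with factors of areas $2g-2$ and $n$. Both manifolds are minimal and of general type. By Theorem~\ref{main2}, they are not related by Luttinger surgeries.
\end{remark}

\section{Torus bundles via surgeries on the $4$-torus}\label{Sec:bundles}

An oriented torus bundle over a torus is determined by two commuting monodromies in $\SL_2(\Z)$ and an Euler class. For suitable coordinates $(s,t)$ on the base, the monodromy along $t$ is $\pm I$; see \cite{SF}. We treat the two signs in turn.

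\subsection{Bundles with monodromy $(A,I)$}\label{Sec:cyclic}

Write $\omega_{\rm std}=dx \wedge dy+ds \wedge dt$, and view $T^4$ as $T^3_{x,y,t} \x S^1_s$. Let $n$ be $dx$ or $dy$. A torus in a slice $\{s=s_0\}$ on which $x$, respectively $y$, is constant is Lagrangian. Let $v$ be an integral vector tangent to it.

Luttinger surgery with this $v$ cuts $T^4$ along the slice and reglues it by a shear in the direction of $v$, which increases by one full turn across the torus. With a suitable sign of $v$, this shear is isotopic to the transvection $u \mapsto u+n(u)v$. The gluing map and the isotopy commute with translations in $t$. The transvections with
\[ (n,v)=(dy,\pm\partial_x),\quad (dx,\pm\partial_y),\quad (dx,\pm\partial_t),\quad (dy,\pm\partial_t) \]
generate the stabilizer of $\partial_t$ in $\SL_3(\Z)$. Performing the surgeries in distinct slices, we get:

\begin{lemma}\label{mappingtorus}
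For every $\psi \in \SL_3(\Z)$ that fixes $\partial_t$, Luttinger surgeries on $(T^4,\omega_{\rm std})$ give the mapping torus of $\psi$, with a symplectic form $\Omega$ such that $\iota_{\partial_t}\Omega=-ds$.
\end{lemma}

A bundle with monodromy $(A,I)$ is a $T^3$-bundle over the $s$-circle, whose monodromy preserves the cohomology class coming from the $t$-circle. This monodromy has eigenvalue $1$, so it fixes a primitive vector. After a change of basis, Lemma~\ref{mappingtorus} applies.

\subsection{Bundles with monodromy $(A,-I)$}

For $b \in \frac12\Z^2/\Z^2$, let $X(A,b)$ be the flat bundle with holonomies $z \mapsto Az+b$ along $s$ and $z \mapsto -z$ along $t$. Its Euler class is the class of $2b$ in $\Z^2/((A-I)\Z^2+2\Z^2)$. So every bundle with monodromy $(A,-I)$ has this form. The area forms $\omega_F$ of the fiber and $\omega_B$ of the base give symplectic forms $\lambda\omega_F+\mu\omega_B$ for $\lambda,\mu>0$.

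Every element of $\SL_2(\Z/2)$ is the reduction of a matrix of finite order. The kernel of reduction is generated by $-I$ and
\[ G_1=\begin{pmatrix}1&2\\0&1\end{pmatrix}, \qquad G_2=\begin{pmatrix}1&0\\2&1\end{pmatrix}. \]
So we can write $A=GA_0$, where $A_0$ has finite order and $G$ is a word in $G_1^{\pm1}$ and $G_2^{\pm1}$.

\begin{lemma}\label{flat}
For some $\lambda,\mu>0$, the manifold $X_0=X(A_0,b)$ with the form $\lambda\omega_F+\mu\omega_B$ is obtained from $(T^4,\omega_{\rm std})$ by Luttinger surgeries.
\end{lemma}

\begin{proof}
The finite group $\langle A_0,-I\rangle$ is cyclic. So there are oriented coordinates $(s',t')$ on the base in which the holonomy along $t'$ is a translation. The linear part of the holonomy along $s'$ is a nontrivial rotation $A'$. The translation is fixed by $A'$, so it has finite order $k$.

Let $\xi$ be the horizontal lift of $k\,\partial_{t'}$. It generates a free circle action on $X_0$. Equivariantly, $X_0$ is the mapping torus over $s'$ of a linear map of $T^3$ that fixes $\xi$. By Lemma~\ref{mappingtorus}, Luttinger surgeries give a form $\Omega$ on $X_0$ with $\iota_\xi\Omega=-ds'$ and with the orientation $\omega_F \wedge \omega_B$.

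Since $A'-I$ is invertible over $\R$, the classes of $\omega_F$ and $\omega_B$ span $H^2(X_0;\R)$. Write $[\Omega]=[\lambda\omega_F+\mu\omega_B]$, where $\omega_B=ds' \wedge dt'$. Contracting with $\xi$ gives $\mu=1/k$, and $[\Omega]^2>0$ gives $\lambda>0$.

The two forms now have the same contraction with $\xi$, and both induce positive area forms on the reduced surfaces $\{s'={\rm const}\}/S^1$. So the segment between them is symplectic, and Moser's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Section~\ref{Sec:cyclic} and Lemma~\ref{flat}, it remains to pass from $X_0$ to $X(A,b)$. We return to the coordinates $(s,t)$, and use $(x,y)$ on the fiber.

The holonomy along $t$ exchanges the two circles $\{y=\pm\frac14\}$. So over a circle $\{s=s_0\}$ of the base they sweep out a single embedded torus, which is Lagrangian for the form in Lemma~\ref{flat}. Surgery along it in the direction of these circles inserts a shear
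\[ (x,y) \mapsto (x \pm f(y),\ y) \]
into the holonomy along $s$. Here $f$ is odd, satisfies $f(y+1)=f(y)+2$, and is locally constant away from $y=\pm\frac14$. Interpolating linearly from $f$ to $2y$, we isotope this shear to $G_1^{\pm1}$ through maps that commute with $z \mapsto -z$.

In the same way, the circles $\{x=\pm\frac14\}$ insert $G_2^{\pm1}$. Surgeries at distinct values of $s$ thus turn the holonomy along $s$ into $z \mapsto G(A_0z+b)$. As $Gb=b$ modulo $\Z^2$, the result is $X(A,b)$.
\end{proof}

By Theorem~\ref{main1} and (\ref{newform}), a Luttinger surgery along a compressible torus does not change the diffeomorphism type of a torus bundle with symplectic fibers. A new symplectic Calabi-Yau surface could therefore arise from one surgery on such a bundle only if the torus is incompressible. We leave open:

\begin{question}
Is every symplectic $4$-manifold obtained from $T^4$ by Luttinger surgeries diffeomorphic to a torus bundle over a torus? In Theorem~\ref{main2}, is the resulting symplectic form always deformation equivalent to the original one?
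\end{question}

\end{document}
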